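\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\CD{{\mathcal D}}
\def\CK{{\mathcal K}}
\def\CL{{\mathcal L}}
\def\CM{{\mathcal M}}
\def\dd{{\mathrm d}}
\def\i{{\mathrm i}}
\def\g{{\gamma}}
\def\b{{\beta}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{Dirichlet averages and the shape of infinitely divisible densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bell-shaped function, infinite divisibility, multiply monotone function, Dirichlet mean, high temperature convolution}
\subjclass[2020]{60E07; Secondary 26A48, 30C45, 60B20}

\begin{abstract}
A density is bell-shaped up to order $n$ if its $j$-th derivative changes sign exactly $j$ times for all $j\le n$. For an infinitely divisible law with L\'evy measure $k(x)\,\dd x/|x|$, this is known for $n=1$ when $k$ is monotone, and for all $n$ when $k$ is completely monotone. We prove that monotonicity of order $n+1$ gives the bell shape up to order $n$, and that no order below $n$ does. The proof rests on a characterization: a convolution semigroup consists of Dirichlet means of total mass $\g$ if and only if $k$ is monotone of order $\g$. As an application, we determine the infinitely divisible laws of the high temperature convolution and answer a question of Benaych-Georges, Cuenca and Gorin on its cumulants.
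\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be an infinitely divisible law on $\RR$. Its characteristic function is $\widehat P=e^{\psi}$, where
\begin{equation}\label{eq:LK}
 \psi(t)=\i at-\frac{\sigma^2t^2}{2}+\int_\RR\Big(e^{\i tx}-1-\frac{\i tx}{1+x^2}\Big)\nu(\dd x)
\end{equation}
and $\nu$ is the L\'evy measure. For $s>0$, we write $P_s$ for the law with characteristic function $e^{s\psi}$. We are concerned with the case $\nu(\dd x)=k(x)\,\dd x/|x|$, and with the way in which the shape of $k$ controls the shape of the density $f$ of $P$. A density $f\in C^n(\RR)$ is called \emph{bell-shaped up to order $n$} if $f^{(j)}$ changes sign exactly $j$ times for $0\le j\le n$. It is \emph{bell-shaped} if this holds for every $n$.

The two extreme orders are well understood. If $k$ decreases in $|x|$ on each half-line, that is, if $P$ is self-decomposable, then $f$ is unimodal by the theorem of Yamazato \cite{Ya}. At the other end, the bell shape of stable densities was announced in \cite{Ga}, with a proof that was later found to be flawed. Simon \cite{Si} established it for one-sided stable laws. Kwa\'snicki \cite{Kw} proved it for a large class that contains all smooth densities with $k$ completely monotone on each half-line, and Kwa\'snicki and Simon \cite{KS} showed that this class is the class of all bell-shaped functions.

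This leaves the finite orders $n\ge2$. Self-decomposability is not enough for them. The method of \cite{Si,Kw} factors $f$ into a P\'olya frequency function and a mixture of exponentials, which requires the L\'evy density to be completely monotone. It does not apply, for example, to any law with nontrivial bounded jumps. We know of no earlier general criterion that deduces the number of inflection points of $f$, or of sign changes of a higher derivative, from finitely many monotonicity conditions on $k$.

In this paper we give such a criterion. For $\g>0$, we say that $k$ is \emph{monotone of order $\g$} if, for some positive measure $\eta$ on $\RR\setminus\{0\}$ and almost every $x$,
\begin{equation}\label{eq:k}
 k(x)=\g\int_{\{y:\ y/x>1\}}\Big(1-\frac xy\Big)^{\g-1}\eta(\dd y).
\end{equation}
Let $\CK_\g$ be the class of infinitely divisible laws with such a $k$, with $a$ and $\sigma$ arbitrary. These classes were studied by Sato \cite{Sa10}, and $\CK_1$ is the class of self-decomposable laws. For an integer $\g\ge2$ and a L\'evy density $k(x)/|x|$, Williamson's theorem \cite{Wi} says that \eqref{eq:k} holds exactly when $(-1)^j\frac{\dd^j}{\dd x^j}k(\pm x)$ is nonnegative, nonincreasing and convex on $(0,\infty)$ for $0\le j\le\g-2$.

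\begin{thm}\label{thm:shape}
Let $n=1,2,3,\ldots$.
\begin{enumerate}
\item[(a)] If $P\in\CK_{n+1}$ has a density $f\in C^n(\RR)$, then $f$ is bell-shaped up to order $n$.
\item[(b)] For every real $\g$ with $0<\g<n$, there is a law in $\CK_\g$ with a $C^\infty$ density that is not bell-shaped up to order $n$.
\end{enumerate}
\end{thm}

No symmetry is assumed, and jumps of both signs are allowed. The smoothness assumption holds if $\sigma\ne0$, or if $k(0+)+k(0-)>n+1$ \cite[Section 28]{Sa}. In the remaining cases, part (a) applies to the convolution of $P$ with any Gaussian, however narrow.

The theorem determines the required amount of monotonicity up to one order. It does not decide the orders $n\le\g<n+1$. For $n=1$, Yamazato's theorem covers these, so part (a) is new only for $n\ge2$.

Theorem \ref{thm:shape} comes from a characterization in which there is no such gap. Let $\CM$ be the set of probability measures $\mu$ on $\RR$ with $\int\log(1+|x|)\,\mu(\dd x)<\infty$, and let $\CC_+$ be the open upper half-plane. We call a law $P$ a \emph{Dirichlet mean of total mass $\g$}, and write $P\in\CD_\g$, if there is a $\mu\in\CM$ such that
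\begin{equation}\label{eq:MK}
 \int_\RR\frac{P(\dd x)}{(z-x)^\g}=\exp\Big(-\g\int_\RR\log(z-x)\,\mu(\dd x)\Big),\qquad z\in\CC_+.
\end{equation}
This is the Markov--Krein correspondence \cite{Ke}. The law $P$ is that of the mean of a Dirichlet process with parameter $\g\mu$ \cite{CR}.

\begin{thm}\label{thm:main}
Let $\g>0$ and let $P$ be infinitely divisible. The following are equivalent:
\begin{enumerate}
\item[(i)] $P\in\CK_\g$;
\item[(ii)] $P_s\in\CD_\g$ for every $s>0$;
\item[(iii)] $P_s\in\CD_\g$ along some sequence $s\to0$.
\end{enumerate}
\end{thm}

The starting point is the work of Xu \cite{X18} on the Dunkl intertwining operator of a dihedral group. There, an average over a simplex has two roles: it collapses a negative power into a product of powers, and it exchanges difference quotients with derivatives. We use the same two properties. The first turns the addition of a Dirichlet mean into a product of powers, and the second leads to a maximum principle for that product. Once $P$ is known to lie in $\CD_{n+1}$, the sign of $f^{(n)}$ can be read from the argument of the right-hand side of \eqref{eq:MK}.

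As an application, we describe all infinitely divisible laws for the convolution that governs sums of $\beta$-random matrices at high temperature \cite{BCG,MP}. We also answer the question, raised in \cite[Section 1.2]{BCG}, of which laws have only finitely many nonzero cumulants for this convolution.

Section 2 collects basic facts on Dirichlet means, and Section 3 deals with their sums. Theorem \ref{thm:main} is proved in Section 4 and Theorem \ref{thm:shape} in Section 5. Section 6 is devoted to the high temperature convolution.

\section{Dirichlet means}

Logarithms and powers are taken on their principal branches. For a finite measure $P$ on $\RR$, put
$$
 G_P^\g(z):=\int_\RR(z-x)^{-\g}P(\dd x),\qquad z\in\CC_+.
$$
By dominated convergence, $(\i y)^\g G_P^\g(\i y)\to P(\RR)$ as $y\to\infty$. For a continuous function $h$ of polynomial growth with $h(-t)=\overline{h(t)}$, define
\begin{equation}\label{eq:L}
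 \CL h(z):=\frac{e^{-\i\pi\g/2}}{\Gamma(\g)}\int_0^\infty t^{\g-1}e^{\i tz}h(-t)\,\dd t,\qquad z\in\CC_+.
\end{equation}
The transform $\CL$ is injective, and it takes $e^{\i tx}$ to $(z-x)^{-\g}$. Hence $G_P^\g=\CL\widehat P$, and $G_P^\g$ determines $P$.

\subsection{The simplex integral}

Let $\b_1,\ldots,\b_m>0$ have sum $\g$. Let $u=(u_1,\ldots,u_m)$ be a random point of the simplex $\{u_j\ge0,\ \sum u_j=1\}$ with density proportional to $\prod u_j^{\b_j-1}$.

\begin{lem}\label{lem:simplex}
For $w_1,\ldots,w_m\in\CC_+$,
$$
 \EE\,(u_1w_1+\cdots+u_mw_m)^{-\g}=\prod_{j=1}^m w_j^{-\b_j}.
$$
\end{lem}

For positive $w_j$ this is classical \cite{Ca}; it is used in \cite{X15,X18} with $w_j=1-2rx_j+r^2$. By homogeneity it holds for $w_j\in\i(0,\infty)$, and then on $\CC_+^m$ by analytic continuation. Taking $w_j=z-x_j$, we see that the law of $\sum u_jx_j$ satisfies \eqref{eq:MK} with $\mu=\g^{-1}\sum\b_j\delta_{x_j}$. We call such a law a \emph{finite} Dirichlet mean.

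\begin{lem}\label{lem:approx}
For every $\mu\in\CM$ there is a unique probability measure $P=M_\g\mu$ satisfying \eqref{eq:MK}, and it is a weak limit of finite Dirichlet means. If $\mu$ has moments $m_r$ of all orders, then so does $P$, and as formal power series
\begin{equation}\label{eq:moments}
 \sum_{r\ge0}\frac{(\g)_r}{r!}\,w^r\int x^rP(\dd x)=\exp\Big(\g\sum_{r\ge1}\frac{m_r}{r}w^r\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\mu_N$ be the image of $\mu$ when $x$ is rounded toward $0$ to the grid $N^{-1}\mathbb Z\cap[-N,N]$. Let $P^{(N)}$ be the corresponding finite Dirichlet mean, and let $E(z)$ be the right-hand side of \eqref{eq:MK}. Dominated convergence gives $G^\g_{P^{(N)}}\to E$ pointwise and $(\i y)^\g E(\i y)\to1$. Since $(z-x)^{-\g}$ vanishes as $|x|\to\infty$, every vague limit point $P$ of $P^{(N)}$ has $G_P^\g=E$. Thus $P$ is unique and has mass $1$, and $P^{(N)}\to P$ weakly.

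By Jensen's inequality, $\int x^{2r}\dd P^{(N)}\le\int x^{2r}\dd\mu_N\le\int x^{2r}\dd\mu$. If $\mu$ has all moments, it follows that the moments of $P^{(N)}$ converge to those of $P$. For $\mu_N$, the identity \eqref{eq:moments} is the expansion of \eqref{eq:MK} at infinity, and it passes to the limit coefficient by coefficient.
\end{proof}

\subsection{An analytic criterion}

The next lemma is standard; for $\g=1$ it appears in \cite[Section 6]{FHS}.

\begin{lem}\label{lem:criterion}
A law $P$ belongs to $\CD_\g$ if and only if $G=G_P^\g$ has no zeros in $\CC_+$ and $\Im(G'/G)\ge0$ there. The measure $\mu$ in \eqref{eq:MK} is unique, and $\CD_\g$ is closed under weak limits.
\end{lem}

\begin{proof}
If \eqref{eq:MK} holds, then $G\ne0$ and $-G'/(\g G)=\int(z-x)^{-1}\mu(\dd x)$. This gives the necessity and the uniqueness.

Conversely, let $g=-G'/(\g G)=G_P^{\g+1}/G_P^\g$. Then $\Im g\le0$ and $\i y\,g(\i y)\to1$. By Nevanlinna's theorem, $g(z)=\int(z-x)^{-1}\mu(\dd x)$ for a probability measure $\mu$. Integrating $\partial_y\log|G(\i y)|=\g\Im g(\i y)$ from $1$ to $y$, we get
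$$
 \log\big(y^\g|G(\i y)|\big)-\log|G(\i)|=\frac\g2\int_\RR\log\frac{1+x^2}{1+x^2/y^2}\,\mu(\dd x).
$$
Letting $y\to\infty$ shows, by monotone convergence, that $\mu\in\CM$. The two sides of \eqref{eq:MK} now have the same logarithmic derivative and the same asymptotics at $\i\infty$, so they are equal.

Finally, weak convergence of laws implies locally uniform convergence of the transforms, and the limit is not identically zero. By Hurwitz's theorem, both conditions pass to the limit.
\end{proof}

\section{Sums of Dirichlet means}

The results of this section are tools, and we do not claim them as new. Proposition \ref{prop:key} is a half-plane form of Ruscheweyh's convolution theorem for prestarlike functions \cite{Ru77,Ru82}. For the stability of the Markov--Krein transform under convolution, see the recent paper of Mergny \cite{Me}. We include a short direct proof, which uses a boundary maximum argument of the kind introduced by Jack \cite{Ja}.

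\begin{prop}\label{prop:key}
Let $P\in\CD_\g$, and let $\b_1,\ldots,\b_m>0$ have sum $\g$. For $w_0,w_1,\ldots,w_m\in\CC_+$, put
$$
 I=\int_\RR\prod_{j=1}^m(w_j-x)^{-\b_j}P(\dd x),\qquad
 J=\int_\RR\frac1{w_0-x}\prod_{j=1}^m(w_j-x)^{-\b_j}P(\dd x).
$$
Then $I\ne0$ and $\Im(J/I)\le0$.
\end{prop}

\begin{proof}
We first pass to the unit disk. Put $z_j=(w_j-\i)/(w_j+\i)$ and $\zeta=\zeta(x)=(x+\i)/(x-\i)$, so that $|z_j|<1$ and $|\zeta|=1$. Then
\begin{equation}\label{eq:cayley}
 w_j-x=\frac{w_j+\i}{2\i}\,(\i-x)(1-z_j\zeta),\qquad
 \frac1{w_0-x}=\frac{1-\zeta}{(w_0+\i)(1-z_0\zeta)}.
\end{equation}
The first identity also holds for the logarithms of the factors, by continuation from $w_j=\i$. Let
$$
 \varphi(h)=\int(\i-x)^{-\g}h(\zeta(x))\,P(\dd x),\qquad
 g(\zeta)=\prod_{j=1}^m(1-z_j\zeta)^{-\b_j},
$$
and define holomorphic functions of $(z_0,\ldots,z_m)$ in the unit polydisk by
$$
 A=\varphi\Big(\frac{g}{1-z_0\zeta}\Big),\qquad
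 B=\varphi\Big(\frac{\zeta g}{1-z_0\zeta}\Big),\qquad
 \Phi=\varphi(g)=A-z_0B.
$$
Where $A\ne0$, put $\Omega=B/A$. We claim that
\begin{equation}\label{eq:claim}
 A\ne0\quad\hbox{and}\quad|\Omega|\le1\quad\hbox{on the whole polydisk}.
\end{equation}

This claim implies the proposition. Indeed, $I$ is a nonzero multiple of $\Phi=A(1-z_0\Omega)$, and by \eqref{eq:cayley},
$$
 \frac JI=\frac{1-\Omega}{(w_0+\i)(1-z_0\Omega)}.
$$
The right-hand side is a M\"obius function of $\Omega$, bounded on the closed unit disk, that takes $\zeta(x)$ to $1/(w_0-x)$. It therefore maps that disk into the closed lower half-plane. We prove \eqref{eq:claim} in four steps.

\medskip\noindent
{\it Step 1. The diagonal.} Suppose that all $z_j$ equal $z$. By \eqref{eq:MK} and \eqref{eq:cayley},
$$
 \varphi\big((1-z\zeta)^{-\g}\big)=G_P^\g(\i)\exp\Big(-\g\int\log(1-z\zeta(x))\,\mu(\dd x)\Big).
$$
The derivative of the left-hand side is $\g B$. Hence $A=\Phi+zB=\Phi h$, where $h(z)=\int(1-z\zeta(x))^{-1}\mu(\dd x)$, and $z\Omega=(h-1)/h$. Since $\Re h>1/2$, we have $A\ne0$ and $|z\Omega|<1$. Schwarz's lemma gives $|\Omega|\le1$ on the diagonal.

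\medskip\noindent
{\it Step 2. Derivatives are difference quotients.} For $1\le j\le m$, let $A_j$, $B_j$, $\Omega_j$ be the values of $A$, $B$, $\Omega$ with $z_0$ replaced by $z_j$. We have $\partial_{z_j}g=\b_j\zeta g/(1-z_j\zeta)$. For $z_j\ne z_0$, partial fractions give
$$
 \partial_{z_j}A=\b_j\frac{A-A_j}{z_0-z_j},\qquad
 \partial_{z_j}B=\b_j\frac{B-B_j}{z_0-z_j}.
$$
Since $\Phi$ does not depend on $z_0$, we have $A(1-z_0\Omega)=A_j(1-z_j\Omega_j)$. Consequently, wherever the denominators are nonzero,
\begin{equation}\label{eq:deriv}
 \partial_{z_j}\Omega=\b_j\,\frac{1-z_0\Omega}{1-z_j\Omega_j}\cdot\frac{\Omega-\Omega_j}{z_0-z_j},
 \qquad
 \frac{\partial_{z_j}\Phi}{\Phi}=\frac{\b_j\Omega_j}{1-z_j\Omega_j}.
\end{equation}

\medskip\noindent
{\it Step 3. A maximum principle.} Call $r\in(0,1)$ admissible if $A\ne0$ and $r|\Omega|<1$ on the closed polydisk $\Delta_r$ of radius $r$. We show that $|\Omega|\le1$ on $\Delta_r$ for admissible $r$.

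Suppose that $\rho=\max_{\Delta_r}|\Omega|>1$. The maximum is attained at a point with $|z_0|=r$. Among such points, choose one with as many coordinates equal to $z_0$ as possible. By Step 1, there is a $j$ with $z_j\ne z_0$. The function $\Omega$ is not constant in the variable $z_j$, since otherwise we could replace $z_j$ by $z_0$. Hence $|z_j|=r$, and Hopf's boundary lemma shows that $z_j\partial_{z_j}\Omega/\Omega$ is real and strictly positive at this point.

Put $p=z_0\Omega$, $q=z_j\Omega$ and $\xi=\Omega_j/\Omega$. Then $p\ne q$, $|p|=|q|=r\rho<1$ and $|\xi|\le1$. By \eqref{eq:deriv},
$$
 \frac{z_j\partial_{z_j}\Omega}{\Omega}=\b_jT(\xi),\qquad
 T(\xi):=\frac{q(1-p)(1-\xi)}{(p-q)(1-q\xi)}.
$$
The pole of the M\"obius map $T$ lies outside the closed unit disk, so $T$ maps that disk onto a closed disk. The boundary of the image contains $T(1)=0$ and $T(p/q)=-1$. Thus the image meets the real axis exactly in $[-1,0]$, which contradicts $T(\xi)>0$.

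\medskip\noindent
{\it Step 4. Continuation.} Small radii are admissible, because $A(0)=G_P^\g(\i)\ne0$. Let $r_0$ be the supremum of the admissible radii, and suppose that $r_0<1$. In the interior of $\Delta_{r_0}$ we have $|\Omega|\le1$ and $\Phi\ne0$, and $|\partial_{z_j}\Phi/\Phi|\le\b_j/(1-r_0)$ by \eqref{eq:deriv}. So $|\Phi|$ is bounded below there, and so is $|A|\ge|\Phi|/2$. By continuity, $A\ne0$ and $|\Omega|\le1$ on $\Delta_{r_0}$. Then radii slightly larger than $r_0$ are admissible, a contradiction. Hence $r_0=1$, and \eqref{eq:claim} follows from Step 3.
\end{proof}

\begin{cor}\label{cor:sum}
If $P,Q\in\CD_\g$, then $P*Q\in\CD_\g$.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:approx} and \ref{lem:criterion}, we may assume that $Q$ is the law of $\sum u_jy_j$. By Lemma \ref{lem:simplex},
$$
 G(z):=G^\g_{P*Q}(z)=\int_\RR\prod_{j=1}^m(z-y_j-x)^{-\b_j}P(\dd x).
$$
This is the integral $I$ with $w_j=z-y_j$, so $G\ne0$. Moreover, $-G'/G=\sum_j\b_jJ_j/I$, where $J_j$ is the integral $J$ with $w_0=w_j$. Thus $\Im(G'/G)\ge0$, and Lemma \ref{lem:criterion} applies.
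\end{proof}

\section{Infinitely divisible Dirichlet means}

We first describe $\CK_\g$ by its exponents. For $y\ne0$, define
\begin{equation}\label{eq:kappa}
 \kappa(t,y):=\frac1{\log(1+y^2)}\Big[\g\int_0^1(e^{\i tuy}-1)(1-u)^{\g-1}\frac{\dd u}u-\frac{\i ty}{1+y^2}\Big],
\end{equation}
and put $\kappa(t,0):=-t^2/(2\g+2)$. Taylor expansion at $y=0$ shows that $\kappa$ is continuous.

\begin{lem}\label{lem:exponent}
We have $|\kappa(t,y)|\le C_\g(1+t^2)$. The exponents of the laws in $\CK_\g$ are exactly the functions
\begin{equation}\label{eq:exponent}
 \psi(t)=\i at+\int_\RR\kappa(t,y)\,\tau(\dd y),
\end{equation}
where $a\in\RR$ and $\tau$ is a finite positive measure on $\RR$.
\end{lem}

\begin{proof}
If $\nu(\dd x)=k(x)\,\dd x/|x|$ with $k$ as in \eqref{eq:k}, the substitution $x=uy$ gives
\begin{equation}\label{eq:nu}
 \int h\,\dd\nu=\int\eta(\dd y)\ \g\int_0^1h(uy)(1-u)^{\g-1}\frac{\dd u}u.
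\end{equation}
For $h(x)=\min(1,x^2)$, the inner integral lies between two positive constant multiples of $\log(1+y^2)$. So $\nu$ is a L\'evy measure if and only if $\log(1+y^2)\eta(\dd y)$ is finite.

Now let $h$ be the integrand in \eqref{eq:LK}, so that $|h(x)|\le C(1+t^2)\min(1,x^2)$. The inner integral in \eqref{eq:nu}, including the factor $\g$, equals $\kappa(t,y)\log(1+y^2)+\i t\,b(y)$, where
$$
 b(y)=\frac y{1+y^2}-\g\int_0^1\frac{y(1-u)^{\g-1}}{1+u^2y^2}\,\dd u.
$$
The function $b$ is bounded and is $O(|y|^3)$ at $0$, so $|b(y)|\le C\log(1+y^2)$. This proves the bound on $\kappa$. It also turns \eqref{eq:LK} into \eqref{eq:exponent}, with a different $a$ and with $\tau=\log(1+y^2)\eta+(\g+1)\sigma^2\delta_0$. Every finite $\tau$ is of this form.
\end{proof}

The kernel $\kappa$ has an elementary transform. Write $\log(1-y/z)=\log(z-y)-\log z$ for $z\in\CC_+$, and put
$$
 \lambda(z,y):=\frac1{\log(1+y^2)}\Big[\log\Big(1-\frac yz\Big)+\frac y{z(1+y^2)}\Big].
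$$
With $\lambda(z,0)=-1/(2z^2)$ and $\lambda(z,\infty)=1/2$, this is a continuous function of $y$ on the circle $\RR\cup\{\infty\}$.

\begin{lem}\label{lem:transform}
If $\psi$ is given by \eqref{eq:exponent}, then
$$
 z^\g\CL\psi(z)=\frac{\g a}z-\g\int_\RR\lambda(z,y)\,\tau(\dd y).
$$
\end{lem}

\begin{proof}
Differentiating $\CL[e^{\i tx}]=(z-x)^{-\g}$ at $x=0$ gives $z^\g\CL[\i t]=\g/z$ and $z^\g\CL[-t^2]=\g(\g+1)/z^2$. For $|z|>|y|$, the binomial series and the beta integral give
$$
 \int_0^1\Big[\Big(1-\frac{uy}z\Big)^{-\g}-1\Big](1-u)^{\g-1}\frac{\dd u}u
 =\sum_{r\ge1}\frac{(\g)_r}{r!}\frac{(r-1)!}{(\g)_r}\Big(\frac yz\Big)^r=-\log\Big(1-\frac yz\Big).
$$
The outer identity extends analytically to all $z\in\CC_+$. Hence $z^\g\CL[\kappa(\cdot,y)]=-\g\lambda(z,y)$ for every real $y$, and Fubini's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
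The implication (ii)$\Rightarrow$(iii) is trivial.

\medskip\noindent
{\it (i)$\Rightarrow$(ii).} If $P\in\CK_\g$, then $P_s\in\CK_\g$ for all $s>0$. So it suffices to prove that $\CK_\g\subset\CD_\g$.

Fix $y\ne0$ and $c>0$. For an integer $N>2c$, let $Q_N$ be the law of $yu$, where $u$ has the beta distribution with parameters $\g c/N$ and $\g-\g c/N$. This is a finite Dirichlet mean of total mass $\g$, with nodes $y$ and $0$. We have
$$
 N\big(\widehat Q_N(t)-1\big)=\frac{N\,\Gamma(\g)}{\Gamma(\frac{\g c}N)\Gamma(\g-\frac{\g c}N)}
 \int_0^1(e^{\i tuy}-1)\,u^{\frac{\g c}N-1}(1-u)^{\g-\frac{\g c}N-1}\dd u.
$$
As $N\to\infty$, this converges to
$$
 \psi_{c,y}(t):=c\,\g\int_0^1(e^{\i tuy}-1)(1-u)^{\g-1}\frac{\dd u}u.
$$
Hence $Q_N^{*N}$ converges weakly to the law with exponent $\psi_{c,y}$. By Corollary \ref{cor:sum} and Lemma \ref{lem:criterion}, that law is in $\CD_\g$.

Point masses are in $\CD_\g$ as well. Applying Corollary \ref{cor:sum} again, we see that the law with exponent \eqref{eq:exponent} is in $\CD_\g$ whenever $\tau$ has finite support in $\RR\setminus\{0\}$. Every finite measure $\tau$ on $\RR$ is a weak limit of such measures, and $\kappa(t,\cdot)$ is bounded and continuous. So every law in $\CK_\g$ is a weak limit of laws in $\CD_\g$, and therefore lies in $\CD_\g$.

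\medskip\noindent
{\it (iii)$\Rightarrow$(i).} Let $P_{s_N}=M_\g\mu_N$ with $s_N\to0$, and let $\psi$ be the exponent of $P$. Define
$$
 \tau_N(\dd y)=\frac{\log(1+y^2)}{s_N}\,\mu_N(\dd y),\qquad
 a_N=\frac1{s_N}\int\frac y{1+y^2}\,\mu_N(\dd y),
$$
and
\begin{equation}\label{eq:ell}
 \ell_N(z):=\int\log\Big(1-\frac yz\Big)\mu_N(\dd y)
 =s_N\Big[\int\lambda(z,y)\,\tau_N(\dd y)-\frac{a_N}z\Big].
\end{equation}
Since $|e^{s\psi(t)}-1|\le s|\psi(t)|\le Cs(1+t^2)$, dominated convergence in \eqref{eq:L} gives, for each $z\in\CC_+$,
\begin{equation}\label{eq:expand}
 e^{-\g\ell_N(z)}=z^\g\,\CL[e^{s_N\psi}](z)=1+s_Nz^\g\CL\psi(z)+o(s_N).
\end{equation}

Take absolute values at $z=\i$. Since $\Re\ell_N(\i)=\frac12s_N\tau_N(\RR)$, the masses $\tau_N(\RR)$ are bounded. By the Cauchy--Schwarz inequality and the bound $y^2/(1+y^2)\le\log(1+y^2)$,
$$
 |s_Na_N|\le\big(s_N\tau_N(\RR)\big)^{1/2}\to0.
$$
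Thus $\ell_N(z)\to0$ by \eqref{eq:ell}, and \eqref{eq:expand} yields $-\g\ell_N(z)/s_N\to z^\g\CL\psi(z)$. In view of \eqref{eq:ell}, the sequence $a_N$ is bounded.

Pass to a subsequence along which $a_N\to a$ and $\tau_N\to\tau+c\,\delta_\infty$ weakly on $\RR\cup\{\infty\}$, where $\tau$ is a finite measure on $\RR$. Then
$$
 z^\g\CL\psi(z)=\frac{\g a}z-\g\int_\RR\lambda(z,y)\,\tau(\dd y)-\frac{\g c}2.
$$
By Lemma \ref{lem:transform} and the injectivity of $\CL$,
$$
 \psi(t)=\i at+\int\kappa(t,y)\,\tau(\dd y)-\frac{\g c}2.
$$
Setting $t=0$ gives $c=0$. Hence $P\in\CK_\g$ by Lemma \ref{lem:exponent}.
\end{proof}

\section{Sign changes of derivatives}

For a real function $h$, let $S(h)$ be the supremum of those $r$ for which there are points $x_0<\cdots<x_r$ with $h(x_{j-1})h(x_j)<0$ for $1\le j\le r$. By Theorem \ref{thm:main}, part (a) of Theorem \ref{thm:shape} is a special case of the following statement.

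\begin{thm}\label{thm:shape2}
Let $P\in\CD_{n+1}$. For every $y>0$, the $n$-th derivative of the Poisson integral
$$
 f_y(x)=\frac1\pi\int_\RR\frac{y}{(x-v)^2+y^2}\,P(\dd v)
$$
has exactly $n$ real zeros. If $P$ has a density $f\in C^n(\RR)$, then $S(f^{(j)})=j$ for $0\le j\le n$.
\end{thm}

\begin{proof}
Let $P=M_{n+1}\mu$. We have $f_y(x)=-\pi^{-1}\Im G_P^1(x+\i y)$, and the $n$-th derivative of $G_P^1$ is $(-1)^nn!\,G_P^{n+1}$. Therefore \eqref{eq:MK} gives
\begin{equation}\label{eq:sine}
 f_y^{(n)}(x)=(-1)^n\frac{n!}\pi\,\big|G_P^{n+1}(x+\i y)\big|\,\sin\theta_y(x),
\end{equation}
where
$$
 \theta_y(x)=(n+1)\int_\RR\arg(x+\i y-v)\,\mu(\dd v).
$$
The modulus in \eqref{eq:sine} does not vanish, and $\theta_y$ decreases strictly from $(n+1)\pi$ to $0$. So the zeros of $f_y^{(n)}$ are the $n$ points at which $\theta_y=\pi,2\pi,\ldots,n\pi$.

Now let $f\in C^n(\RR)$. We have $f_y^{(n)}(x)\to f^{(n)}(x)$ for each $x$ as $y\to0$. To see this, split $f$ into a compactly supported $C^n$ function and an integrable function that vanishes near $x$. It follows that $S(f^{(n)})\le n$.

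In particular, $f^{(n)}$ keeps one sign near each of $\pm\infty$. By descending induction, $f^{(n-1)},\ldots,f$ are monotone near $\pm\infty$. Since $f$ is integrable, all of these functions tend to $0$, and none of them vanishes identically. The mean value theorem then gives $S(f^{(j+1)})\ge S(f^{(j)})+1$ for $0\le j<n$. Together with $S(f)=0$ and $S(f^{(n)})\le n$, this forces $S(f^{(j)})=j$ for all $j\le n$.
\end{proof}

Formula \eqref{eq:sine} also locates the zeros of $f_y^{(n)}$. They divide the Poisson integral of $\mu$ into $n+1$ parts of equal mass.

\begin{proof}[Proof of Theorem \ref{thm:shape}(b)]
Let $0<\g<n$, and let $k$ be given by \eqref{eq:k} with $\eta=\delta_1+\cdots+\delta_{n+1}$. Let $P$ be an infinitely divisible law with this $k$, and let $\psi$ be its exponent. For $s>0$, the function $s\psi(t)-s^2t^2/2$ is the exponent of a law in $\CK_\g$ with a $C^\infty$ density $h_s$.

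Suppose that $S(h_s^{(n)})\le n$ for all $s$. As $s\to0$, we have $(\widehat h_s-1)/s\to\psi$, dominated by $C(1+t^2)$. Hence $h_s/s\to k(x)/x$ as distributions on $(0,\infty)$.

Choose a sequence $s\to0$ along which the points of sign change of $h_s^{(n)}$, at most $n$ in number, converge in $[-\infty,\infty]$. Some $j\in\{1,\ldots,n+1\}$ is not among their limits. Along a subsequence, $h_s^{(n)}$ has a fixed sign on a fixed neighborhood of $j$. On that neighborhood the distribution $(k(x)/x)^{(n)}$ has one sign, so it is a measure. Therefore $k^{(n-1)}$ is a bounded function near $j$.

However, near $j$ the function $k$ is the sum of $\g(1-x/j)_+^{\g-1}$ and a smooth function. If $\g$ is not an integer, $k^{(n-1)}$ grows like $(j-x)^{\g-n}$ as $x\uparrow j$. If $\g$ is an integer, $k^{(n-1)}$ contains a point mass at $j$ or a derivative of one. Both are impossible, so $S(h_s^{(n)})>n$ for some $s$.
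\end{proof}

We record two families to which Theorem \ref{thm:shape} applies. The first has bounded jumps. The second is Urbanik's class $L_n$ of multiply self-decomposable laws, indexed so that $L_0$ is the self-decomposable class. It consists of the infinitely divisible laws with $k(x)=\int_{\{y/x>1\}}(\log(y/x))^n\eta(\dd y)$ for some positive measure $\eta$ \cite{Sa80}.

\begin{cor}
Let $n\ge1$. The following densities are bell-shaped up to order $n$:
\begin{enumerate}
\item[(1)] the density of a truncated stable law with
$$
 k(\pm x)=c_\pm x^{-\alpha}(1-x)_+^n,\qquad x>0,
$$
where $0<\alpha<2$, $c_\pm\ge0$ and $c_++c_->0$;
\item[(2)] every $C^n$ density of a law in $L_n$.
\end{enumerate}
\end{cor}

\begin{proof}
On $(0,\infty)$, multiplication by $x^{-\alpha}$ with $\alpha>0$ preserves monotonicity of a given integer order, by Leibniz's rule. This gives (1), where the density is smooth because $k(0+)+k(0-)=\infty$. For (2), note that
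$$
 -\partial_x(\log(y/x))_+^n=n\,x^{-1}(\log(y/x))_+^{n-1}.
$$
By induction on $n$, the function $(\log(y/x))^n_+$ is monotone of order $n+1$. Hence $L_n\subset\CK_{n+1}$.
\end{proof}

A completely monotone $k$ is monotone of every integer order. Letting $n$ be arbitrary, we obtain a different proof of Kwa\'snicki's theorem \cite{Kw} for such laws, which include the stable laws.

\section{Convolution at high temperature}

For $\mu_1,\mu_2\in\CM$, Corollary \ref{cor:sum} allows us to define $\mu_1\boxplus_\g\mu_2\in\CM$ by
$$
 M_\g(\mu_1\boxplus_\g\mu_2)=M_\g\mu_1*M_\g\mu_2.
$$
This is the convolution of \cite{MP,BCG}. It describes the sum of two $\beta$-random matrices of size $N$ when $N\to\infty$ and $\beta N/2\to\g$. It interpolates between the classical convolution at $\g=0$ and the free convolution at $\g=\infty$.

We say that $\mu\in\CM$ is \emph{$\boxplus_\g$-infinitely divisible} if, for every $N$, it is the $N$-fold $\boxplus_\g$-convolution of some member of $\CM$. Examples are obtained in \cite{BCG} from ergodic Gibbs measures. Theorem \ref{thm:main} gives the full L\'evy--Khintchine formula.

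\begin{thm}
A measure $\mu\in\CM$ is $\boxplus_\g$-infinitely divisible if and only if
$$
 \exp\Big(-\g\int_\RR\log(z-x)\,\mu(\dd x)\Big)=\CL[e^\psi](z),\qquad z\in\CC_+,
$$
with $\psi$ of the form \eqref{eq:exponent}. Every pair $(a,\tau)$ occurs. In other words, $M_\g$ is a bijection from the $\boxplus_\g$-infinitely divisible laws onto $\CK_\g$.
\end{thm}

\begin{proof}
Suppose that $\mu$ is the $N$-fold $\boxplus_\g$-convolution of $\mu_N$ for every $N$. Then $P=M_\g\mu$ equals $(M_\g\mu_N)^{*N}$, so $P$ is infinitely divisible. Since $\widehat P$ has no zeros, its convolution roots are unique, and $P_{1/N}=M_\g\mu_N\in\CD_\g$. Theorem \ref{thm:main} gives $P\in\CK_\g$.

Conversely, let $P\in\CK_\g$. By Theorem \ref{thm:main}, $P_s=M_\g\mu_s$ with $\mu_s\in\CM$ for every $s>0$. Then $\mu_1$ is the $N$-fold $\boxplus_\g$-convolution of $\mu_{1/N}$.
\end{proof}

For $\g=1$, the theorem identifies the $\boxplus_1$-infinitely divisible laws with the classical self-decomposable laws.

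Let now $\mu$ have moments $m_r$ of all orders. Its $\g$-cumulants $\kappa_l$ are determined by the formal identities \cite{BCG}
\begin{equation}\label{eq:cumulants}
 \sum_{r\ge0}c_rw^r=\exp\Big(\g\sum_{r\ge1}\frac{m_r}rw^r\Big),\qquad
 \sum_{r\ge0}\frac{c_r}{(\g)_r}w^r=\exp\Big(\sum_{l\ge1}\frac{\kappa_l}lw^l\Big).
\end{equation}
The high temperature limit of the Gaussian ensembles has $\kappa_l=0$ for $l\ge3$. It is asked in \cite[Section 1.2]{BCG} whether other laws can have finitely many nonzero $\g$-cumulants, as happens for free cumulants. The answer is negative, and it follows at once from the Dirichlet representation.

\begin{prop}
If a probability measure $\mu$ with finite moments has only finitely many nonzero $\g$-cumulants, then $\kappa_l=0$ for all $l\ge3$, and $M_\g\mu$ is a Gaussian law or a point mass.
\end{prop}

\begin{proof}
By \eqref{eq:moments} and \eqref{eq:cumulants}, the exponential generating series of the moments of $P=M_\g\mu$ is $e^{q(w)}$, where $q(w)=\sum_l\kappa_lw^l/l$ is a polynomial. This series converges everywhere, so $\widehat P(t)=e^{q(\i t)}$. By Marcinkiewicz's theorem \cite{Lu}, the exponential of a polynomial is a characteristic function only if the degree is at most $2$.
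\end{proof}

We end with the case left open by Theorem \ref{thm:shape}. By Theorem \ref{thm:main}, monotonicity of order $n+1$ is exactly the condition under which the whole semigroup has the representation \eqref{eq:sine}. An extension of part (a) to the orders $n\le\g<n+1$ would therefore need a different argument, as Yamazato's theorem does for $n=1$. For $n\ge2$, we do not know whether such an extension holds.

\begin{thebibliography}{99}

\bibitem{BCG}
F. Benaych-Georges, C. Cuenca and V. Gorin,
Matrix addition and the Dunkl transform at high temperature.
\textit{Comm. Math. Phys.} \textbf{394} (2022), 735--795.

\bibitem{Ca}
B. C. Carlson,
\textit{Special functions of applied mathematics}.
Academic Press, New York, 1977.

\bibitem{CR}
D. M. Cifarelli and E. Regazzini,
Distribution functions of means of a Dirichlet process.
\textit{Ann. Statist.} \textbf{18} (1990), 429--442.

\bibitem{FHS}
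U. Franz, T. Hasebe and S. Schlei{\ss}inger,
Monotone increment processes, classical Markov processes, and Loewner chains.
arXiv:1811.02873.

\bibitem{Ga}
W. Gawronski,
On the bell-shape of stable densities.
\textit{Ann. Probab.} \textbf{12} (1984), 230--242.

\bibitem{Ja}
I. S. Jack,
Functions starlike and convex of order $\alpha$.
\textit{J. London Math. Soc. (2)} \textbf{3} (1971), 469--474.

\bibitem{Ke}
S. Kerov,
Interlacing measures.
\textit{Amer. Math. Soc. Transl. Ser. 2} \textbf{181} (1998), 35--83.

\bibitem{Kw}
M. Kwa\'snicki,
A new class of bell-shaped functions.
\textit{Trans. Amer. Math. Soc.} \textbf{373} (2020), 2255--2280.

\bibitem{KS}
M. Kwa\'snicki and T. Simon,
Characterisation of the class of bell-shaped functions.
\textit{Math. Z.} \textbf{301} (2022), 2659--2683.

\bibitem{Lu}
E. Lukacs,
\textit{Characteristic functions}, 2nd edition.
Griffin, London, 1970.

\bibitem{Me}
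P. Mergny,
Stability of the Markov--Krein transform under classical convolutions.
arXiv:2610.18436.

\bibitem{MP}
P. Mergny and M. Potters,
Rank one HCIZ at high temperature: interpolating between classical and free convolutions.
\textit{SciPost Phys.} \textbf{12} (2022), 022.

\bibitem{Ru77}
S. Ruscheweyh,
Linear operators between classes of prestarlike functions.
\textit{Comment. Math. Helv.} \textbf{52} (1977), 497--509.

\bibitem{Ru82}
S. Ruscheweyh,
\textit{Convolutions in geometric function theory}.
Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{Sa80}
K. Sato,
Class $L$ of multivariate distributions and its subclasses.
\textit{J. Multivariate Anal.} \textbf{10} (1980), 207--232.

\bibitem{Sa}
K. Sato,
\textit{L\'evy processes and infinitely divisible distributions}.
Cambridge University Press, 1999.

\bibitem{Sa10}
K. Sato,
Fractional integrals and extensions of selfdecomposability.
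\textit{L\'evy matters I}, 1--91, Lecture Notes in Math. \textbf{2001}, Springer, 2010.

\bibitem{Si}
T. Simon,
Positive stable densities and the bell-shape.
\textit{Proc. Amer. Math. Soc.} \textbf{143} (2015), 885--895.

\bibitem{Wi}
R. E. Williamson,
Multiply monotone functions and their Laplace transforms.
\textit{Duke Math. J.} \textbf{23} (1956), 189--207.

\bibitem{X15}
Y. Xu,
An integral identity with applications in orthogonal polynomials.
\textit{Proc. Amer. Math. Soc.} \textbf{143} (2015), 5253--5263.

\bibitem{X18}
Y. Xu,
Intertwining operators associated to dihedral groups.
arXiv preprint, 2018.

\bibitem{Ya}
M. Yamazato,
Unimodality of infinitely divisible distribution functions of class $L$.
\textit{Ann. Probab.} \textbf{6} (1978), 523--531.

\end{thebibliography}
\end{document}
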